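\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\fR}{\mathfrak R^{(1)}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
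\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Prescribed Levi-Civita Ricci curvature in Aeppli classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Calabi type problem of Liu and Yang, which
asks for a Hermitian metric with prescribed first Levi-Civita Ricci
curvature in a given Aeppli class. On a compact K\"ahler surface, we
prove that each closed representative of the first Chern class is
attained by exactly one metric in the class of any Hermitian metric. In
dimension at least three, we show that the problem has a negative answer
on every compact complex manifold, and that its Ricci-flat case fails on
tori and Calabi-Yau manifolds. The existence theorem comes from a fourth
order extension of Yau's theorem: the complex Abreu equation is uniquely
solvable in every K\"ahler class of every compact K\"ahler manifold. We
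also classify the Levi-Civita Ricci-flat Gauduchon metrics on compact
complex surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex
dimension $n\geq2$. The Levi-Civita connection of the underlying
Riemannian metric projects to a connection on $T^{1,0}M$, and hence gives
a connection on $K_M^{-1}$. The $(1,1)$-part of its curvature is the
\emph{first Levi-Civita Ricci curvature} $\fR(\omega)$. Liu and Yang
\cite[Theorem~1.2]{LY} related it to the Chern-Ricci form
$\Theta^{(1)}(\omega)$ by
\begin{equation}\label{LY}
\fR(\omega)=\Theta^{(1)}(\omega)-\frac12\left(\p\p^*\omega+\bp\,\bp^*\omega\right).
\end{equation}
Thus $\fR(\omega)$ represents the first Aeppli-Chern class
$c_1^{AC}(M)$, the image in Aeppli cohomology of the first Bott-Chern
class $c_1^{BC}(M)=[\Theta^{(1)}]_{BC}$.

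\begin{definition}
The \emph{Aeppli class} of a real $(1,1)$-form $\omega_0$ is the affine
space
$$[\omega_0]=\left\{\omega_0+\p\gamma+\bp\overline\gamma\ :\ \gamma
\text{ is a smooth $(0,1)$-form}\right\}.$$
We do not require $\p\bp\omega_0=0$.
\end{definition}

The Ricci form can be prescribed in each K\"ahler class by Yau's theorem
\cite{Yau}, and the Chern-Ricci form can be prescribed among the metrics
$\omega_0+\ddb\varphi$, for any Hermitian metric $\omega_0$, by the
theorem of Tosatti and Weinkove \cite{TW}. Liu and Yang asked for the
corresponding statement about $\fR$.

\begin{problem}[{\cite[Problem~1.8]{LY}}]\label{problem}
Let $\omega_0$ be a Hermitian metric on $M$ and let $\eta$ be a real
$(1,1)$-form in $c_1^{AC}(M)$. Is there a Hermitian metric $\omega$ with
\begin{equation}\label{main}
\omega\in[\omega_0],\qquad \fR(\omega)=\eta\,?
\end{equation}
When $c_1^{AC}(M)=0$, does $[\omega_0]$ contain a Levi-Civita Ricci-flat
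metric, that is, one with $\fR(\omega)=0$?
\end{problem}

Earlier work concerns the Ricci-flat case without the constraint on the
class. There are examples on Hopf manifolds \cite{LY,LY2} and on other
non-K\"ahler manifolds \cite{Co}. A surface carrying such a metric is a
K\"ahler Calabi-Yau surface or a Hopf surface \cite{LY2,HLY}, so the
answer is negative on Kodaira surfaces, for instance; see also
\cite{BS}. These obstructions do not apply to K\"ahler manifolds. The
constraint $\omega\in[\omega_0]$ changes the nature of the question,
since it makes \eqref{main} a determined system, as in the theorems of
Yau and Tosatti-Weinkove. We shall see that the answer then depends on
the dimension.

\subsection{A Calabi-Yau theorem on K\"ahler surfaces}
Our first result is an existence and uniqueness theorem with no
assumption on $\omega_0$.

\begin{theorem}\label{surface}
Let $M$ be a compact K\"ahler surface, let $\omega_0$ be any Hermitian
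metric on $M$, and let $\eta$ be a $d$-closed real $(1,1)$-form in
$c_1^{AC}(M)$. Then there is a unique Hermitian metric
$\omega\in[\omega_0]$ with $\fR(\omega)=\eta$. It is conformally
K\"ahler, and it is K\"ahler if and only if $\p\bp\omega_0=0$.
\end{theorem}

\begin{corollary}\label{CY}
On a K3 surface, an Enriques surface, a complex $2$-torus or a
bielliptic surface, the Aeppli class of each Hermitian metric contains
exactly one Levi-Civita Ricci-flat metric.
\end{corollary}

When $\p\bp\omega_0\neq0$, the equation behind Theorem \ref{surface} is a
fourth order equation for a K\"ahler metric whose cohomology class is one
of the unknowns. We solve this fourth order equation in all dimensions.

\begin{theorem}\label{abreu}
Let $M$ be a compact K\"ahler manifold of dimension $n$, let $\mu$ be a
smooth positive volume form, and let $\rho$ be a smooth real function
with $\int_M\rho\,\mu=0$. Then each K\"ahler class contains a unique
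K\"ahler metric $\kappa$ such that
\begin{equation}\label{abreueq}
\ddb\left(\frac{\mu}{\kappa^n}\right)\wedge\kappa^{n-1}=\rho\,\mu.
\end{equation}
\end{theorem}

For $\rho=0$, equation \eqref{abreueq} says that $\kappa^n$ is a constant
multiple of $\mu$, which is the Calabi-Yau equation. If $\mu$ is locally
Euclidean and $\kappa=\sq g_{i\bar j}dz^i\wedge d\bar z^j$, it reads
$\sum\p_i\p_{\bar j}\,g^{i\bar j}=n\rho$. We therefore call it the
\emph{complex Abreu equation}, after \cite{Ab}. For torus-invariant data
on a flat torus it becomes the periodic real Abreu equation, which was
solved by Feng and Sz\'ekelyhidi \cite{FS} by real convex methods.

The main point is a two-sided bound for $F=\log(\kappa^n/\mu)$. The
estimates of Chen-Cheng \cite{CC} for constant scalar curvature metrics,
and the Sobolev inequalities of Guo-Phong-Song-Sturm \cite{GPSS}, start
from a bound on an entropy of $F$. We have no such bound to start from.
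We use auxiliary Monge-Amp\`ere equations, as in \cite{CC,GPT,GPSS}, but
we keep track of the dependence on $K=1+\sup|F|$ itself. The resulting
Poincar\'e constant is linear in $K$. The equation then gives
$K\leq C\sqrt K\log K$ for large $K$, and this closes the estimate.

\subsection{Counterexamples in higher dimensions}
Theorem \ref{surface} has no analogue for $n\geq3$, whatever the manifold
is.

\begin{theorem}\label{counter}
Let $M$ be a compact complex manifold of dimension $n\geq3$ and let
$\eta$ be a real $(1,1)$-form representing $c_1^{BC}(M)$. The Hermitian
metrics $\omega_0$ for which \eqref{main} has no solution are
$C^0$-dense in the space of all Hermitian metrics.
\end{theorem}

In particular, Problem \ref{problem} has a negative answer on
$\C\mathbb P^n$ for $n\geq3$. On each torus or Calabi-Yau manifold of
dimension at least three, there are Hermitian metrics arbitrarily
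$C^0$-close to a K\"ahler Ricci-flat metric whose classes contain no
Levi-Civita Ricci-flat metric. Together with Theorem \ref{surface}, this
gives the following characterization.

\begin{corollary}\label{class}
For a compact complex manifold $M$ of dimension $n\geq2$, the conditions
below are equivalent:
\begin{enumerate}
\item \eqref{main} is solvable for every Hermitian metric $\omega_0$ and
every $\eta\in c_1^{BC}(M)$;
\item there is one $\eta\in c_1^{BC}(M)$ for which \eqref{main} is
solvable for every Hermitian metric $\omega_0$;
\item $M$ is a K\"ahler surface.
\end{enumerate}
\end{corollary}

The proofs use a variational description of \eqref{main}. If $\eta$ is
the Ricci form of a volume form $\mu$, the solutions are the maximizers
of the strictly concave functional $\int_M\log(\omega^n/\mu)\,\mu$ on the
metrics in $[\omega_0]$. Determinant functionals on Aeppli classes are
not new. They appear in \cite{GRST,DP}, and functionals of this kind on
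pluriclosed classes underlie the recent proofs of the Fino-Vezzoni and
Streets-Tian conjectures by Chen and Zheng \cite{CZ1,CZ2}. We prove
Theorem \ref{counter} by constructing non-pluriclosed classes in which
the maximum is attained by a smooth semi-positive form that vanishes at
one point.

\subsection{Levi-Civita Ricci-flat Gauduchon metrics}
Finally, we return to the example that motivated Problem \ref{problem}.
Let $\omega_E=\ddb|z|^2$. In dimension two, the Levi-Civita Ricci-flat
metric of \cite[Theorem~1.5]{LY} is
\begin{equation}\label{hopfmetric}
\omega_{H}=\frac{4\,\omega_E}{|z|^2}-2\ddb\log|z|^2
\qquad\text{on }\C^2\setminus\{0\}.
\end{equation}
It is a Gauduchon metric, i.e. $\p\bp\omega_H=0$. We show that it is the
only non-K\"ahler example of this kind.

\begin{theorem}\label{hopf}
Let $\omega_0$ be a Gauduchon metric on a compact complex surface $M$.
Then $[\omega_0]$ contains a Levi-Civita Ricci-flat metric $\omega$ if
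and only if
\begin{enumerate}
\item $M$ is K\"ahler and $c_1(M)=0$ in $H^2(M,\R)$, or
\item $M\cong(\C^2\setminus\{0\})/\Gamma$ with
$\Gamma\subset\R_{>0}\cdot U(2)$.
\end{enumerate}
In case $(1)$, $\omega$ is K\"ahler. In case $(2)$, the isomorphism can
be chosen so that $\omega$ is a constant multiple of $\omega_H$.
\end{theorem}

Thus the Ricci-flat question has a negative answer for every Gauduchon
class on a diagonal Hopf surface whose two eigenvalues have different
absolute values.

By Corollary \ref{class}, in dimension $n\geq 2$ Problem \ref{problem}
can hold in full only on K\"ahler surfaces. We do not settle the case of
non-closed $\eta$ on such surfaces. Nor do we treat non-closed $\eta$
with pluriclosed $\omega_0$ in higher dimensions.

\medskip
Here is the plan of the paper. Section \ref{background} fixes the
notation and lists the known results we use. Section \ref{variational}
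gives the variational description and uniqueness. Section
\ref{estimates} contains the estimate of the volume form, and Theorems
\ref{abreu} and \ref{surface} are proved in Section \ref{existence}.
Theorem \ref{counter} and Corollary \ref{class} are proved in Section
\ref{examples}, and Theorem \ref{hopf} in Section \ref{hopfsection}. The
higher order estimates are given in the Appendix.

\section{Background materials}\label{background}

\subsection{Hermitian metrics and Aeppli classes}
For a Hermitian metric $\omega$, let $\tau=\Lambda\p\omega$ be its
torsion $(1,0)$-form. Then $\p\omega^{n-1}=\tau\wedge\omega^{n-1}$ and
$\bp^*\omega=\sq\,\tau$, so \eqref{LY} becomes
\begin{equation}\label{LYtau}
\fR(\omega)=\Theta^{(1)}(\omega)-\Re\left(\sq\,\bp\tau\right).
\end{equation}
A smooth positive volume form $\mu$ has the Ricci form
$\Ric(\mu)=-\ddb\log\mu$, and $\Theta^{(1)}(\omega)=\Ric(\omega^n)$. The
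real representatives of $c_1^{BC}(M)$ are exactly the forms $\Ric(\mu)$.
If $M$ is K\"ahler, the $\p\bp$-lemma shows that these are also exactly
the closed real representatives of $c_1^{AC}(M)$.

The class $[\omega_0]$ consists of the forms $\omega_0+(da)^{1,1}$, where
$a$ is a smooth real $1$-form.

\begin{lemma}\label{duality}
A smooth real $(1,1)$-form $\omega$ belongs to $[\omega_0]$ if and only
if $\int_M(\omega-\omega_0)\wedge\Phi=0$ for all smooth closed real
$(n-1,n-1)$-forms $\Phi$.
\end{lemma}

\begin{proof}
Necessity follows from Stokes' theorem. For sufficiency, take $\Phi$ to
be $\p\bp$-exact to get $\p\bp(\omega-\omega_0)=0$. Then use the duality
between $H^{1,1}_A(M)$ and $H^{n-1,n-1}_{BC}(M)$ (\cite{Sch}).
\end{proof}

\subsection{K\"ahler metrics}
For a K\"ahler metric $\kappa=\sq g_{i\bar j}dz^i\wedge d\bar z^j$, we
write $\Delta u=g^{i\bar j}u_{i\bar j}$ and
$|\p u|^2=g^{i\bar j}u_iu_{\bar j}$. Norms and Laplacians without a
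subscript refer to $\kappa$. For a closed real $(1,1)$-form $\theta$, we
put $\theta_\varphi=\theta+\ddb\varphi$. We use the following results on
a compact K\"ahler manifold $(M,\chi)$.

\begin{enumerate}
\item[(K1)] (\cite{Yau}) Each smooth positive volume form with the
correct total mass is $\kappa^n$ for some K\"ahler metric $\kappa$ in a
given K\"ahler class.

\item[(K2)] (\cite{Ti}) For each $C_0>0$ there are $\alpha,C>0$ such that
$\int_Me^{-\alpha\varphi}\chi^n\leq C$ for all smooth $\varphi$ with
$C_0\chi+\ddb\varphi\geq0$ and $\sup\varphi=0$.

\item[(K3)] (The Aubin-Yau inequality, see \cite{Yau,Sz}) If
$\theta,\kappa$ are K\"ahler metrics, then
$$\Delta\log\tr_\theta\kappa\geq
-\frac{\tr_\theta\Ric(\kappa^n)}{\tr_\theta\kappa}-C\tr_\kappa\theta,$$
where $C$ depends only on a curvature bound for $\theta$.

\item[(K4)] (\cite{Wa,TWWY}) Let $\theta$ and $\theta_\varphi$ be
K\"ahler, with $\theta_\varphi^n=e^{H}\theta^n$. Bounds for
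$\|\varphi\|_{C^0}$, $\sup\tr_\theta\theta_\varphi$, $\|H\|_{C^1}$ and
the geometry of $\theta$ imply a bound for $\|\varphi\|_{C^{2,\alpha}}$,
for some $\alpha\in(0,1)$.

\item[(K5)] (\cite{Bu,La}) If $n=2$, a real $(1,1)$-class $\mathfrak a$
is K\"ahler provided that $\mathfrak a^2>0$,
$\mathfrak a\cdot[\chi]>0$, and $\mathfrak a\cdot D>0$ for all
irreducible curves $D$.
\end{enumerate}

\section{The variational structure of the equation}\label{variational}

Fix a smooth positive volume form $\mu$. For a positive $(1,1)$-form
$\omega$, define
\begin{equation}\label{Psi}
\Psi(\omega)=\Psi_\mu(\omega)=\frac{\mu}{\omega^n}\,\omega^{n-1}.
\end{equation}
For each $(1,1)$-form $\alpha$ we have
\begin{equation}\label{trace}
\alpha\wedge\Psi(\omega)=\frac1n\,(\tr_\omega\alpha)\,\mu.
\end{equation}
Thus $\Psi$ is pointwise the inversion of Hermitian matrices. In
particular, it is a fiberwise diffeomorphism from positive $(1,1)$-forms
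to positive $(n-1,n-1)$-forms. For each positive function $g$ we have
$\Psi_{g\mu}(g\omega)=\Psi_\mu(\omega)$.

The relation between $\fR$ and conformally balanced metrics was observed
in \cite[Section~3]{LY}. We need it in the following precise form.

\begin{proposition}\label{critical}
For a Hermitian metric $\omega$ on a compact complex manifold, the
conditions below are equivalent:
\begin{enumerate}
\item $\fR(\omega)=\Ric(\mu)$;
\item $d\Psi(\omega)=0$;
\item $\omega$ maximizes
$\mathcal E(\omega)=\int_M\log(\omega^n/\mu)\,\mu$ among the Hermitian
metrics in its Aeppli class.
\end{enumerate}
Each Aeppli class contains at most one such metric. The implication
$(2)\Rightarrow(1)$ also holds locally.
\end{proposition}

\begin{proof}
Write $\omega^n=e^f\mu$, $\Psi=\Psi(\omega)=e^{-f}\omega^{n-1}$ and
$\beta=\tau-\p f$. Then $\p\Psi=\beta\wedge\Psi$. Since
$\Theta^{(1)}=\Ric(\mu)-\ddb f$, formula \eqref{LYtau} gives
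$$\fR(\omega)=\Ric(\mu)-\Re\left(\sq\,\bp\beta\right).$$
Condition (2) means $\beta=0$, so it implies (1). By Stokes' theorem and
$\bp\Psi=\overline\beta\wedge\Psi$,
$$\int_M\left(\Ric(\mu)-\fR(\omega)\right)\wedge\Psi
=\int_M\sq\,\beta\wedge\overline\beta\wedge\Psi.$$
Hence (1) implies (2).

By \eqref{trace}, the derivative of $\mathcal E$ at $\omega$ in the
direction $(da)^{1,1}$ is $n\int_Mda\wedge\Psi$. So (2) says that
$\omega$ is a critical point. The metrics in an Aeppli class form a
convex set, on which $\mathcal E$ is strictly concave. This proves the
remaining assertions.
\end{proof}

Let $\omega,\omega'$ be positive at a point, and let $\lambda_i$ be the
eigenvalues of $\omega'$ with respect to $\omega$. By \eqref{trace},
\begin{equation}\label{monotone}
(\omega'-\omega)\wedge\left(\Psi(\omega)-\Psi(\omega')\right)
=\frac1n\sum_i\left(\lambda_i+\lambda_i^{-1}-2\right)\mu\geq0,
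\end{equation}
with equality only if $\omega'=\omega$. This extends the uniqueness
statement to solutions that may degenerate at a point.

\begin{lemma}\label{compare}
Let $\omega$ be a Hermitian metric with $\fR(\omega)=\Ric(\mu)$, and let
$\omega'\in[\omega]$ be positive on $M\setminus\{x_0\}$. Suppose that
$\Psi(\omega')$ is closed on $M\setminus\{x_0\}$, and that it is
$O(|z|^{-2})$ in coordinates centered at $x_0$. Then $\omega'=\omega$.
\end{lemma}

\begin{proof}
Write $\omega'-\omega=(da)^{1,1}$. On $M\setminus\{x_0\}$, the left side
of \eqref{monotone} is the differential of
$a\wedge(\Psi(\omega)-\Psi(\omega'))$. Its integral over
$M\setminus\{|z|<r\}$ is therefore $O(r^{2n-3})$. Letting $r\to0$, we
see that equality holds in \eqref{monotone} on $M\setminus\{x_0\}$.
\end{proof}

\section{A priori estimates for the complex Abreu equation}\label{estimates}

Let $(M,\chi)$ be a compact K\"ahler manifold, and normalize
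$\int_M\mu=1$. If $\kappa$ is a K\"ahler metric and $\kappa^n=e^F\mu$,
then
\begin{equation}\label{operator}
\ddb\Psi(\kappa)=\ddb e^{-F}\wedge\kappa^{n-1}
=\frac1n\left(|\p F|^2-\Delta F\right)\mu.
\end{equation}
So \eqref{abreueq} is the system
\begin{equation}\label{system}
\kappa^n=e^F\mu,\qquad \Delta F=|\p F|^2-n\rho.
\end{equation}

For Theorem \ref{surface} we need an estimate of $F$ that remains
uniform when the class of $\kappa$ approaches the boundary of the
K\"ahler cone. For $A\geq1$, let $\mathcal K(A)$ be the set of K\"ahler
metrics $\kappa$ with
$$\int_M\kappa\wedge\chi^{n-1}\leq A,\qquad V:=\int_M\kappa^n\geq A^{-1}.$$
In the next two lemmas, the positive constants $C,c$ depend only on
$(M,\chi,\mu,A)$. The mass bound keeps the class of $\kappa$ in a bounded
subset of $H^{1,1}(M,\R)$. Hence $V\leq C$, and the $\chi$-harmonic
representative $\theta$ of this class satisfies $\theta\leq C\chi$. By
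(K2), there is a uniform $\alpha>0$ such that
\begin{equation}\label{alpha}
\int_Me^{-\alpha\varphi}\mu\leq C\qquad\text{whenever }
\theta_\varphi\geq0\text{ and }\sup\varphi=0.
\end{equation}

\subsection{Potentials and barriers}
The first lemma is a version of the uniform estimate for the
Monge-Amp\`ere equation (compare \cite{Ko,GPT}). What matters for us is
the linear dependence on $K$, so we include a proof.

\begin{lemma}\label{linear}
Let $K\geq1$, and let $\kappa$ and $\kappa'=\kappa+\ddb u$ belong to
$\mathcal K(A)$. If $\kappa^n\leq e^K\mu$ and $(\kappa')^n\leq e^K\mu$,
then $\osc u\leq CK$.
\end{lemma}

\begin{proof}
Write $\kappa=\theta_{\varphi_0}$ and $\kappa'=\theta_v$, with
$\sup\varphi_0=\sup v=0$. Put $K_j=K+j(n+1)$. We construct smooth
functions $\varphi_j$ with $\sup\varphi_j=0$, $\theta_{\varphi_j}>0$ and
\begin{equation}\label{induct}
\theta_{\varphi_j}^n\leq e^{K_j}\mu,\qquad
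\varphi_j\geq\tfrac12(\varphi_{j+1}+v)-C_1K_j.
\end{equation}

Suppose that $\varphi_j$ is given, and set $s=C_1K_j$. By \eqref{alpha}
and $V\geq A^{-1}$, a uniform choice of $C_1$ ensures that
$$2^ne^{K_j}\,\mu\{\varphi_j<1-s\}<V.$$
Choose a smooth function $0\leq\zeta\leq1$ that equals $1$ on
$\{\varphi_j\leq-s\}$ and vanishes on $\{\varphi_j\geq1-s\}$. By (K1) we
can solve
$$\theta_{\varphi_{j+1}}^n=\left(2^ne^{K_j}\zeta+c_j\right)\mu,\qquad
\sup\varphi_{j+1}=0,$$
where $c_j$ is the constant that makes the total mass equal to $V$. We
have $0<c_j\leq V\leq e^{K_j}$, so the right side is at most
$e^{K_{j+1}}\mu$.

At a minimum point of $\varphi_j-\frac12(\varphi_{j+1}+v)$ we have
$\theta_{\varphi_j}\geq\frac12\theta_{\varphi_{j+1}}$. Taking $n$-th
powers gives $e^{K_j}\geq e^{K_j}\zeta+2^{-n}c_j$. Hence $\zeta<1$ and
$\varphi_j>-s$ at that point. Since $\varphi_{j+1},v\leq0$, the minimum
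is larger than $-s$. This proves \eqref{induct}.

Iterating \eqref{induct}, we obtain
$$\varphi_0\geq2^{-j}\varphi_j+(1-2^{-j})v-C_1\sum_{i\geq0}2^{-i}K_i.$$
The $\varphi_j$ are bounded in $L^1$ by \eqref{alpha}. Letting
$j\to\infty$ gives $\varphi_0\geq v-CK$. The same argument applies with
$\varphi_0$ and $v$ exchanged, and $u-(v-\varphi_0)$ is constant.
\end{proof}

Let $m=V^{-1}\kappa^n$ be the normalized volume measure of $\kappa$.

\begin{lemma}\label{barrier}
Let $\kappa\in\mathcal K(A)$ satisfy $\kappa^n\leq e^K\mu$, with
$K\geq1$.
\begin{enumerate}
\item Let $E$ be a closed set with $m(E)\leq\eps$, where
$e^{-K}\leq\eps\leq\frac12$. Then there is a smooth function $w$ on $M$
such that $1\leq w\leq2$ and
$$-\Delta w\geq c\,\eps^{-1/n}K^{-1}\quad\text{on }E.$$
\item If $\phi$ is a real Lipschitz function with
$m(\operatorname{supp}\phi)\leq\frac12$, then
$$\int_M\phi^2\,dm\leq CK\int_M|\p\phi|^2\,dm.$$
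\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a smooth function $0\leq\zeta\leq1$ with $\zeta=1$ on $E$ and
$\int\zeta\,dm\leq\frac54\eps$. Put $g=\frac3{4\eps}\zeta+c'$, where the
constant $c'\in[\frac1{16},1]$ is fixed by $\int g\,dm=1$. By (K1) there
is a K\"ahler metric $\kappa'=\kappa+\ddb u$ with
$(\kappa')^n=g\kappa^n$. Since $g\leq2/\eps\leq e^{2K}$, Lemma
\ref{linear} gives $\osc u\leq C_2K$.

On $E$ we have $g\geq\frac3{4\eps}\geq\frac32$. The arithmetic-geometric
mean inequality then gives
$$\Delta u=\tr_\kappa\kappa'-n\geq n\left(g^{1/n}-1\right)
\geq c\,\eps^{-1/n}\quad\text{on }E.$$
We take $w=1+(\sup u-u)/(C_2K)$.

(2) Apply (1) with $E=\operatorname{supp}\phi$ and $\eps=\frac12$.
Integration by parts gives
\begin{align*}
\frac c{2K}\int_M\phi^2\,dm&\leq\int_M\frac{-\Delta w}{w}\,\phi^2\,dm\\
&=\int_M\left(\frac{2\phi}w\Re\la\p\phi,\p w\ra
-\frac{\phi^2}{w^2}|\p w|^2\right)dm\leq\int_M|\p\phi|^2\,dm.\qedhere
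\end{align*}
\end{proof}

\subsection{The estimate of the volume form}

\begin{proposition}\label{volume}
Let $\kappa\in\mathcal K(A)$ and $\kappa^n=e^F\mu$. Suppose that
\begin{equation}\label{ineq}
\left|\Delta F-|\p F|^2\right|\leq B.
\end{equation}
Then $|F|\leq C$, where $C$ depends only on $(M,\chi,\mu,A,B)$.
\end{proposition}

\begin{proof}
Put $K=1+\sup|F|$. In this proof the constants may depend on $B$, but
not on $K$. We may assume that $K$ exceeds any given such constant. Let
$b$ be a median of $F$, so that $m\{F>b\}\leq\frac12$ and
$m\{F<b\}\leq\frac12$.

\emph{Step 1: concentration near the median.}
Let $0<|\lambda|\leq\frac14$ and $U=e^{\lambda(F-b)}$. We have
$\int U^2\Delta F\,dm=-2\lambda\int U^2|\p F|^2\,dm$. So \eqref{ineq}
gives
$$(1+2\lambda)\int_MU^2|\p F|^2\,dm\leq B\int_MU^2\,dm,$$
and therefore $\int|\p U|^2\,dm\leq2B\lambda^2\int U^2\,dm$. The support
of $\phi=(U-2)_+$ has measure at most $\frac12$, and
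$U^2\leq8+2\phi^2$. By Lemma \ref{barrier}(2),
$$\int_MU^2\,dm\leq8+CK\lambda^2\int_MU^2\,dm.$$
Take $\lambda=\pm c_0K^{-1/2}$ with a small uniform $c_0>0$. Then
$\int U^2\,dm\leq16$. Hence the closed sets
$E_\pm=\{\pm(F-b)\geq t\}$ satisfy
$$m(E_\pm)\leq16\,e^{-2c_0t/\sqrt K}.$$
We fix $t=C_3\sqrt K\log K$, with $C_3$ so large that
$m(E_\pm)\leq K^{-2n}$.

\emph{Step 2: the maximum principle.}
Since $K$ is large, Lemma \ref{barrier}(1) applies with
$\eps=K^{-2n}$. It gives functions $1\leq w_\pm\leq2$ such that
$$-\Delta w_\pm\geq cK>2B\quad\text{on }E_\pm.$$
On $E_+$ we have $\Delta(F-w_+)>0$. So $F-w_+$ attains its maximum
outside $E_+$, and $F\leq b+t+1$ on $M$.

At a maximum point of $-F-\log w_-$ we have $\p F=-\p w_-/w_-$, and so
$$0\geq\Delta(-F-\log w_-)=-\Delta F+|\p F|^2-\frac{\Delta w_-}{w_-}
\geq-B-\frac{\Delta w_-}{w_-}.$$
This point cannot lie in $E_-$. Hence $F\geq b-t-\log2$ on $M$.

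Thus $\osc F\leq2t+2$. Since $\int e^F\mu=V$, the function $F$ takes the
value $\log V$, which is uniformly bounded. We conclude that
$$K\leq C+2C_3\sqrt K\log K.$$
This bounds $K$.
\end{proof}

The remaining estimates adapt the scheme of Chen and Cheng \cite{CC}.
They are proved in the Appendix.

\begin{proposition}\label{higher}
Let $\kappa$ be a smooth solution of \eqref{system}. Suppose that the
class of $\kappa$ lies in a fixed compact subset of the K\"ahler cone,
and that $\rho$ lies in a fixed bounded subset of $C^\infty(M)$. Then
$\kappa\geq c\chi$ and $\|\kappa\|_{C^k}\leq C_k$ for all $k$, with
uniform constants $c,C_k>0$.
\end{proposition}

\section{Existence theorems on K\"ahler manifolds}\label{existence}

Neither \eqref{abreueq} nor $\Ric(\mu)$ changes when $\mu$ is multiplied
by a positive constant, so we keep the normalization $\int_M\mu=1$.
Differentiating \eqref{trace}, we get
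\begin{equation}\label{hessian}
\frac d{ds}\Big|_{s=0}\int_M\Psi(\kappa+s\alpha)\wedge\alpha'
=-\frac1n\int_M\la\alpha,\alpha'\ra_\kappa\,\mu
\end{equation}
for all real $(1,1)$-forms $\alpha,\alpha'$. Let
$\mathcal A(\kappa)=\ddb\Psi(\kappa)/\mu$. We write $C_0^{k,1/2}$ for the
H\"older space of real functions with zero $\mu$-integral.

\subsection{The complex Abreu equation}

\begin{proof}[Proof of Theorem \ref{abreu}]
Let $\kappa$ and $\kappa'=\kappa+\ddb u$ be two solutions. Integration by
parts gives
$$\int_M(\kappa'-\kappa)\wedge(\Psi(\kappa)-\Psi(\kappa'))=0.$$
So $\kappa'=\kappa$ by \eqref{monotone}.

For existence, let $\chi$ be a K\"ahler metric in the given class.
Consider
$$\mathcal A(\chi_\varphi)=(1-t)\mathcal A(\chi)+t\rho,\qquad t\in[0,1].$$
At $t=0$ we have the solution $\varphi=0$. By \eqref{operator}, the
linearization of $\varphi\mapsto\mathcal A(\chi_\varphi)$ has principal
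part $-\frac1n\Delta^2$. By \eqref{hessian}, it is symmetric in
$L^2(\mu)$ and its kernel consists of the constants. It is therefore an
isomorphism $C^{4,1/2}_0\to C^{0,1/2}_0$. The implicit function theorem
and elliptic regularity show that the set of $t$ admitting a smooth
solution is open. It is closed by Proposition \ref{higher}.
\end{proof}

\subsection{K\"ahler surfaces}

\begin{proof}[Proof of Theorem \ref{surface}]
Write $\eta=\Ric(\mu)$. Uniqueness is part of Proposition
\ref{critical}. For $n=2$, the map $\Psi$ is an involution of the set of
Hermitian metrics. By Proposition \ref{critical}, we must therefore find
a K\"ahler metric $\kappa$, in any class, such that
$$\omega:=\Psi(\kappa)=e^{-F}\kappa\in[\omega_0],\qquad
\text{where }\kappa^2=e^F\mu.$$
Fix a K\"ahler metric $\chi$ and put
$\hat\omega_t=(1-t)\Psi(\chi)+t\omega_0$. These Hermitian metrics are
uniformly equivalent to $\chi$. Let $I$ be the set of $t\in[0,1]$ for
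which there is a K\"ahler metric $\kappa$ with
$\Psi(\kappa)\in[\hat\omega_t]$. Clearly $0\in I$.

\emph{$I$ is open.} Let $\mathcal H$ be the space of $\chi$-harmonic real
$(1,1)$-forms. Each closed real $(1,1)$-form can be written as
$\theta_\varphi$ with $\theta\in\mathcal H$. On the open subset of
$\mathcal H\times C^{4,1/2}_0$ where $\theta_\varphi>0$, define
$$\mathcal F(\theta,\varphi)=\left(\alpha\mapsto
\int_M\Psi(\theta_\varphi)\wedge\alpha,\ \ \mathcal A(\theta_\varphi)\right)
\in\mathcal H^*\times C^{0,1/2}_0.$$
By Lemma \ref{duality}, a smooth $\theta_\varphi$ satisfies
$\Psi(\theta_\varphi)\in[\hat\omega_t]$ if and only if
$$\mathcal F(\theta,\varphi)=\left(\alpha\mapsto
\int_M\hat\omega_t\wedge\alpha,\ \ \rho_t\right),\qquad
\rho_t:=\frac{\ddb\hat\omega_t}{\mu}.$$
The linearization of $\mathcal F$ is Fredholm of index zero, because its
component $C_0^{4,1/2}\to C_0^{0,1/2}$ is an isomorphism. Suppose that a
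variation $\dot\kappa=\dot\theta+\ddb\dot\varphi$ lies in its kernel. The
corresponding variation of $\Psi$ then pairs to zero with both
$\dot\theta$ and $\ddb\dot\varphi$. By \eqref{hessian} we get
$\dot\kappa=0$, and hence $(\dot\theta,\dot\varphi)=0$. So the
linearization is invertible. Openness follows from the implicit function
theorem and elliptic regularity.

\emph{$I$ is closed.} Let $t\in I$, with solution $\kappa$ and
$\omega=e^{-F}\kappa$. Since $\kappa$ is closed,
$$\int_M\kappa\wedge\hat\omega_t=\int_M\kappa\wedge\omega=\int_M\mu=1.$$
So $\int\kappa\wedge\chi$ is bounded above and below by positive
constants independent of $t$. Since $\omega^2=e^{-F}\mu$, the
arithmetic-geometric mean inequality gives
$$c\int_Me^{-F/2}\mu\leq\int_M\omega\wedge\chi
=\int_M\hat\omega_t\wedge\chi\leq C.$$
By Jensen's inequality,
$$\int_M\kappa^2=\int_Me^F\mu\geq\left(\int_Me^{-F/2}\mu\right)^{-2}\geq c.$$
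Thus $\kappa\in\mathcal K(A)$ for a uniform $A$. Moreover, $\kappa$
solves \eqref{system} with $\rho=\rho_t$. Proposition \ref{volume} gives
$|F|\leq C$. For each irreducible curve $D$, it follows that
$$\int_D\kappa\geq e^{-C}\int_D\omega=e^{-C}\int_D\hat\omega_t
\geq c\int_D\chi.$$

Now let $t_j\in I$ converge to $t$, with solutions $\kappa_j$. After
passing to a subsequence, the classes of the $\kappa_j$ converge to a
class $\mathfrak a$. The estimates above give $\mathfrak a^2>0$,
$\mathfrak a\cdot[\chi]>0$ and $\mathfrak a\cdot D>0$ for all $D$. By
(K5), $\mathfrak a$ is K\"ahler. Proposition \ref{higher} now applies,
and a subsequence of the $\kappa_j$ converges smoothly to a K\"ahler
metric $\kappa$. By Lemma \ref{duality},
$\Psi(\kappa)\in[\hat\omega_t]$. Hence $t\in I$.

Therefore $1\in I$, and the solution $\omega=e^{-F}\kappa$ is conformally
K\"ahler. If $\p\bp\omega_0=0$, then $\Delta e^{-F}=0$, so $F$ is
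constant and $\omega$ is K\"ahler. The converse follows from
$\p\bp\omega=\p\bp\omega_0$.
\end{proof}

Corollary \ref{CY} is the case $\eta=0$.

\section{Aeppli classes without solutions}\label{examples}

In this section $n\geq3$. We first construct a degenerate solution on
$\C^n$, and then insert it into a compact manifold.

\subsection{A degenerate solution on $\C^n$}
Let $\Psi_E$ be the map \eqref{Psi} for the volume form $\omega_E^n$.

\begin{lemma}\label{model}
For each $\eps>0$ there are a smooth real $(1,1)$-form $\tilde\omega$ and
a smooth real $1$-form $a$ on $\C^n$ with the following properties.
\begin{enumerate}
\item $\tilde\omega-\omega_E$ and $a$ have compact support in the unit
ball.
\item $\tilde\omega$ is positive and $\Psi_E(\tilde\omega)$ is closed on
$\C^n\setminus\{0\}$.
\item Near the origin, $\tilde\omega$ is a positive constant multiple of
$$(n-1)|z|^2\,\omega_E-\sq\,\p|z|^2\wedge\bp|z|^2.$$
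In particular, $\tilde\omega(0)=0$ and
$\Psi_E(\tilde\omega)=O(|z|^{-2})$.
\item $da$ has type $(1,1)$, and
$|\tilde\omega-\omega_E-da|_{\omega_E}\leq\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\log|z|^2$, $\sigma=\ddb t$ and $\nu=\sq\,\p t\wedge\bp t$. Then
$\sigma,\nu\geq0$, $\sigma^n=0$, $\nu^2=0$ and
$\omega_E=e^t(\sigma+\nu)$. For each function $y(t)$,
\begin{equation}\label{radial}
d\left(y\,\Re(\sq\,\bp t)\right)=y\,\sigma+y'\,\nu.
\end{equation}

Let $\delta:\R\to[0,\frac1{n-1}]$ be a smooth function with $\delta=0$
for $t\geq-1$ and $\delta=\frac1{n-1}$ for $t\ll0$. Let $y>0$ be the
solution of $y'=(1-\delta)y$ that equals $e^t$ for $t\geq-1$. Since
$n\geq3$, we have $\delta\leq\frac12$. So
$$\kappa=y\left(\sigma+(1-\delta)\nu\right)$$
is a K\"ahler metric on $\C^n\setminus\{0\}$. Define
$\tilde\omega=(\omega_E^n/\kappa^n)\,\kappa$. Then
$\Psi_E(\tilde\omega)=\kappa^{n-1}$, which proves (2).

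Put $q=(e^t/y)^{n-1}$. Then $q=1$ for $t\geq-1$, and
$$q'=(n-1)\,\delta q,\qquad
\tilde\omega=q\,e^t\left(\frac{\sigma}{1-\delta}+\nu\right).$$
For $t\ll0$ we have $q=c\,e^t=c|z|^2$ with $c>0$. Hence
$$\tilde\omega=\frac{c\,e^{2t}}{n-2}\big((n-1)(\sigma+\nu)-\nu\big)$$
near the origin. This proves (3), and shows that $\tilde\omega$ and $q$
extend smoothly to $\C^n$.

Let $a=(q-1)\Re(\sq\,\bp|z|^2)$. Then (1) holds. By \eqref{radial} we
have $da=(q-1)\omega_E+q'e^t\nu$, and therefore
$$\tilde\omega-\omega_E-da
=\delta q\,e^t\left(\frac\sigma{1-\delta}-(n-1)\nu\right).$$
The norm of this form is at most $C_n\delta q$. It remains to choose
$\delta$. Fix a small $\eps'\in(0,\frac1{n-1})$. As $t$ decreases from
$-1$, let $\delta$ increase to $\eps'$ and keep this value until
$q\leq\eps'$. After that, let $\delta$ increase to $\frac1{n-1}$. Since
$q$ is nondecreasing in $t$ and $q\leq1$, we have $\delta q\leq\eps'$
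everywhere. This proves (4).
\end{proof}

\begin{remark}
Near the origin, $\kappa$ is a multiple of the cone metric
$\ddb|z|^{2(n-2)/(n-1)}$. Its exponent is positive exactly when
$n\geq3$, which is why the construction does not conflict with Theorem
\ref{surface}.
\end{remark}

\subsection{Counterexamples on compact manifolds}

\begin{proof}[Proof of Theorem \ref{counter}]
Write $\eta=\Ric(\mu)$. Let $\omega_1$ be any Hermitian metric and let
$\eps>0$ be small. If $[\omega_1]$ contains no solution, we take
$\omega_0=\omega_1$. Otherwise let $\omega\in[\omega_1]$ be the solution.
Then $\Phi=\Psi_\mu(\omega)$ is closed.

Choose coordinates centered at a point $x_0$ such that
$\omega=\omega_E$ at $x_0$. After multiplying $\mu$ by a constant, we
have $\mu=g\,\omega_E^n$ with $g(0)=1$. Then $\Phi=\omega_E^{n-1}$ at
$x_0$.

\emph{Step 1: making $\Phi$ Euclidean near $x_0$.}
By the local $\p\bp$-lemma, $\Phi-\omega_E^{n-1}=\ddb\,\Xi$ near $x_0$
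for a real $(n-2,n-2)$-form $\Xi$. The second order Taylor polynomial of
$\Xi$ is $\p\bp$-closed, since $\ddb\,\Xi$ vanishes at $x_0$.
Subtracting it, we may assume that $\Xi=O(|z|^3)$. Let $\zeta$ be a
cut-off function that equals $1$ on $\{|z|\leq2\}$, and put
$$\Phi_r=\Phi-\ddb\big(\zeta(z/r)\,\Xi\big).$$
This form is closed, equals $\omega_E^{n-1}$ on $\{|z|\leq2r\}$, and
satisfies $\|\Phi_r-\Phi\|_{C^0}=O(r)$. So for small $r$ there is a
Hermitian metric $\omega^{(r)}$ with $\Psi_\mu(\omega^{(r)})=\Phi_r$. It
equals $g\,\omega_E$ on $\{|z|\leq2r\}$, and it converges uniformly to
$\omega$ as $r\to0$.

\emph{Step 2: inserting the degenerate solution.}
Let $\tilde\omega$ and $a$ be given by Lemma \ref{model}. Let
$\tilde\omega_r$ and $a_r$ be $r^2$ times their pull-backs under
$z\mapsto z/r$. Define
$$\omega'=\begin{cases}
g\,\tilde\omega_r&\text{on }\{|z|<2r\},\\
\omega^{(r)}&\text{on }M\setminus\{|z|\leq r\}.
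\end{cases}$$
The two formulas agree on the overlap. The form $\omega'$ is smooth on
$M$, positive on $M\setminus\{x_0\}$, and zero at $x_0$. On
$\{0<|z|<2r\}$ we have $\Psi_\mu(\omega')=\Psi_E(\tilde\omega_r)$. Hence
$\Psi_\mu(\omega')$ is closed on $M\setminus\{x_0\}$ and is
$O(|z|^{-2})$.

Extend $a_r$ and $\tilde\omega_r-\omega_E$ by zero. Then
$$\omega'-\omega-da_r=(\omega^{(r)}-\omega)
+(g-1)(\tilde\omega_r-\omega_E)+(\tilde\omega_r-\omega_E-da_r).$$
The first two terms tend to zero uniformly as $r\to0$. The last term has
Euclidean norm at most $\eps$. So for small $r$,
$$\omega_0:=\omega_1+(\omega'-\omega-da_r)$$
is a Hermitian metric with $\|\omega_0-\omega_1\|_{C^0}\leq C\eps$, where
$C$ is independent of $\eps$. Since $\omega\in[\omega_1]$, we have
$\omega'\in[\omega_0]$.

If $[\omega_0]$ contained a Hermitian metric with $\fR=\eta$, that metric
would equal $\omega'$ by Lemma \ref{compare}. This is impossible, because
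$\omega'$ vanishes at $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
Theorem \ref{surface} gives $(3)\Rightarrow(1)$, and
$(1)\Rightarrow(2)$ is trivial. If (2) holds, then $n=2$ by Theorem
\ref{counter}. For any solution $\omega$, the form $\Psi(\omega)$ is then
a K\"ahler metric by Proposition \ref{critical}.
\end{proof}

\section{Levi-Civita Ricci-flat Gauduchon metrics and Hopf surfaces}\label{hopfsection}

In this section $n=2$. Theorem \ref{hopf} follows from a rigidity
statement.

\begin{proposition}\label{rigid}
Let $\omega$ be a Gauduchon metric on a compact complex surface $M$ with
$\fR(\omega)=0$. Then either $\omega$ is K\"ahler Ricci-flat, or
$(M,\omega)$ is isomorphic to
$((\C^2\setminus\{0\})/\Gamma,\,c\,\omega_H)$ for some $c>0$ and
$\Gamma\subset\R_{>0}\cdot U(2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Lee form is closed.}
By \eqref{LYtau}, $\Theta^{(1)}=\Re(\sq\,\bp\tau)$. Since $\Theta^{(1)}$
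is closed, Stokes' theorem gives $\int(\Theta^{(1)})^2=0$. We integrate
the square of the exact form
$$d\Re(\sq\,\tau)=\Theta^{(1)}+\Re(\sq\,\p\tau)$$
and obtain $\int\p\tau\wedge\overline{\p\tau}=0$. So $\p\tau=0$. The Lee
form $\vartheta=\tau+\overline\tau$ satisfies
$d\omega=\vartheta\wedge\omega$, and hence $d\vartheta\wedge\omega=0$.
Thus $d\vartheta$ is a primitive $(1,1)$-form. It is anti-self-dual and
exact, so it vanishes.

On the universal cover $\tilde M$, write $\vartheta=-dF$. Then
$\kappa=e^F\omega$ is K\"ahler, and $\kappa=\Psi_\mu(\omega)$ for
$\mu=e^{-F}\kappa^2$. The local part of Proposition \ref{critical} gives
$\Ric(\mu)=\fR(\omega)=0$. Put $G=|\p F|^2$, and let $R_{i\bar j}$ be the
Ricci tensor of $\kappa$. The two hypotheses on $\omega$ become
\begin{equation}\label{two}
R_{i\bar j}=-F_{i\bar j},\qquad \Delta F=G.
\end{equation}

\emph{Step 2: integral identities.}
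We compute in $\kappa$-unitary frames. A deck transformation adds a
constant to $F$ and multiplies $\kappa$ by a constant. Each scalar below
contains two inverse metrics, so its product with $\kappa^2$ descends to
$M$. The same is true of the $3$-forms used in the integrations by parts.
Put
$$X=\int_MF_{i\bar j}F_{\bar i}F_j\,\kappa^2,\qquad
Y=\int_MF_{ij}F_{\bar i}F_{\bar j}\,\kappa^2,\qquad
Z=\int_MG^2\,\kappa^2.$$
The form $\ddb F$ is exact on $M$, so its square has zero integral. By
\eqref{two}, this means that $\int|F_{i\bar j}|^2\kappa^2=Z$. Integrating
$\nabla_i(GF_{\bar i})$ gives $X+Y+Z=0$. Next we integrate
$\nabla_{\bar j}(F_{ij}F_{\bar i})$, using
$$\nabla_{\bar j}F_{ij}=(\Delta F)_i+R_{i\bar j}F_j
=G_i-F_{i\bar j}F_j=F_{ij}F_{\bar j}.$$
This gives $\int|F_{ij}|^2\kappa^2=-Y$. Expanding the squares, we find
$$\int_M|F_{ij}+F_iF_j|^2\,\kappa^2=-X,\qquad
\int_M|F_{i\bar j}+F_iF_{\bar j}-G\delta_{ij}|^2\,\kappa^2=2X.$$
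So both integrands vanish. In terms of $\psi=e^F$,
\begin{equation}\label{cone}
\nabla_i\nabla_j\psi=0,\qquad \ddb\psi=G\psi\,\kappa.
\end{equation}
Applying $d$ to the second equation shows that
$G\psi=|\p F|_\omega^2$ is constant. If it is zero, then $\omega$ is
K\"ahler and Ricci-flat. Otherwise we rescale $\omega$ so that $G\psi=1$.

\emph{Step 3: identification of the metric.}
By \eqref{cone}, the $(1,0)$-gradient $\xi$ of $\psi$ with respect to
$\kappa$ is holomorphic, $\xi(F)=1$, and
$$\omega=\sigma_F+\nu_F,\qquad\text{where }\sigma_F=\ddb F,\quad
\nu_F=\sq\,\p F\wedge\bp F.$$
Here $\sigma_F$ is semi-positive, with kernel $\C\xi$. Consider the
K\"ahler metric
$$\kappa'=\ddb e^{F/2}
=e^{F/2}\left(\tfrac12\sigma_F+\tfrac14\nu_F\right).$$
Its volume form is $\frac18e^F\omega^2=\frac18\mu$, so it is Ricci-flat.
The $(1,0)$-gradient of $\psi'=e^{F/2}$ with respect to $\kappa'$ is the
holomorphic field $2\xi$. Hence the real Hessian of $\psi'$ is a constant
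multiple of the metric, and $|\p\psi'|^2_{\kappa'}=\psi'$. This says that
$\kappa'$ is locally a Riemannian cone with radius proportional to
$\sqrt{\psi'}$. Equivalently, $dF$ is parallel for the metric
$\kappa'/\psi'$.

The metric $\kappa'/\psi'$ descends to $M$, so it is complete. By de
Rham's theorem, $(\tilde M,\kappa')$ is the cone over a complete simply
connected $3$-manifold. Since the cone is Ricci-flat, this $3$-manifold
is Einstein with constant $2$, and hence is the unit sphere. Therefore
$(\tilde M,\kappa')=(\C^2\setminus\{0\},\omega_E)$ and $\psi'=|z|^2$. The
deck transformations are holomorphic homotheties, so they belong to
$\R_{>0}\cdot U(2)$. Finally $F=2\log|z|^2$, and $\sigma_F+\nu_F$ is the
metric \eqref{hopfmetric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
All metrics in $[\omega_0]$ are Gauduchon. Hence Proposition \ref{rigid}
gives the necessity of (1) or (2), and the description of $\omega$. In
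case (1), existence follows from Theorem \ref{surface}.

In case (2), the forms $\omega_H$ and $\sigma=\ddb\log|z|^2\geq0$ descend
to $M$, and $b_2(M)=0$. Let $\Phi$ be a closed real $(1,1)$-form. Choose
$s\in\R$ with $\int(\Phi-s\sigma)\wedge\omega_0=0$. Since $\omega_0$ is
Gauduchon, there is a function $u$ such that $\Phi-s\sigma-\ddb u$ is
$\omega_0$-primitive. This form is anti-self-dual and exact, so
$\Phi=s\sigma+\ddb u$.

Now choose $c>0$ with $\int(c\,\omega_H-\omega_0)\wedge\sigma=0$. Both
$\omega_H$ and $\omega_0$ are $\p\bp$-closed, so
$c\,\omega_H-\omega_0$ pairs to zero with every $\Phi$. By Lemma
\ref{duality}, $c\,\omega_H\in[\omega_0]$.
\end{proof}

\section{Appendix: the higher order estimates}\label{appendix}

We prove Proposition \ref{higher}. As in \cite{CC}, the steps are an
$L^p$ estimate for the trace of $\kappa$, a gradient estimate for $F$,
and an iteration. The quadratic term in \eqref{system} changes the
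weights that are needed, so we give the details.

Write $\kappa=\theta_\varphi$ with $\sup\varphi=0$. Here $\theta$ is a
convex combination of finitely many fixed K\"ahler metrics, so its
geometry is uniformly bounded. By Proposition \ref{volume} and Lemma
\ref{linear}, we have $|F|+|\varphi|\leq C$. Put
$$S=\tr_\theta\kappa,\qquad S'=\tr_\kappa\theta,\qquad G=|\p F|^2,\qquad
H=\log\frac{\kappa^n}{\theta^n}.$$
Then $H-F$ is bounded in $C^\infty$, and
\begin{equation}\label{SS}
c\leq S\leq C(S')^{n-1},\qquad c\leq S'\leq CS^{n-1}.
\end{equation}
By (K3),
\begin{equation}\label{AY}
\Delta\log S\geq\frac{\Delta_\theta F}S-C_0S'.
\end{equation}
For $(1,0)$-forms, set
$(\alpha,\beta)=S^{-1}\Re\la\alpha,\beta\ra_\theta$. Since
$\kappa\leq S\theta$, we have $(\alpha,\alpha)\leq|\alpha|^2$. For each
smooth function $U$, integration by parts with respect to $\theta$ gives
\begin{equation}\label{parts}
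\int_Me^U\,\frac{\Delta_\theta F}S\,\kappa^n=-\int_Me^UJ\,\kappa^n,\qquad
J:=(\p F,\ \p U-\p\log S+\p H).
\end{equation}
We also use the identity
\begin{equation}\label{zero}
\int_Me^U\left(\Delta U+|\p U|^2\right)\kappa^n=0.
\end{equation}

\subsection{Integral estimates for $S$}
Let $p\geq1$ and
$$U=p\left(\log S+k(\varphi)\right)+h(F),$$
where $k(\varphi)=\varphi^2-(C_0+1)\varphi$ and $h(F)=N(F-\inf F)^2$. The
constant $N\geq1$ will be chosen below. We have $-C\leq k'\leq-(C_0+1)$
and $0\leq h'\leq CN$. From \eqref{AY}, \eqref{system} and
$\Delta\varphi=n-S'$, we get
$$\Delta U\geq p\,\frac{\Delta_\theta F}S+pS'+2p|\p\varphi|^2
+(2N+h')G-C(p+N).$$
Since $p\,\p\log S=\p U-pk'\p\varphi-h'\p F$,
\begin{align*}
pJ&=(p-1)(\p F,\p U)+pk'(\p F,\p\varphi)+h'(\p F,\p F)+p(\p F,\p H)\\
&\leq|\p U|^2+2p|\p\varphi|^2+(h'+C_4p^2)\,G+C,
\end{align*}
where $C_4\geq1$ does not depend on $p$ or $N$. Take $N=C_4p^2$. Then
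\eqref{parts} and \eqref{zero} give
$$\int_Me^US'\,\kappa^n\leq C_p\int_Me^U\,\kappa^n.$$
The ratio $e^U/S^p$ is bounded above and below in terms of $p$. By
\eqref{SS}, we obtain
$\int S^{p+1/(n-1)}\theta^n\leq C_p\int S^p\,\theta^n$. H\"older's
inequality now yields
\begin{equation}\label{Lp}
\|S\|_{L^p(\theta^n)}\leq C_p\qquad\text{for all }p\geq1.
\end{equation}

\subsection{The gradient of $F$}
Put $\Lambda=1+\sup S$. The Bochner formula reads
$$\Delta G=|F_{ij}|^2+|F_{i\bar j}|^2+2\Re\la\p\Delta F,\p F\ra
+R_{i\bar j}F_{\bar i}F_j,$$
where $R_{i\bar j}=\Ric(\mu)_{i\bar j}-F_{i\bar j}$. We have
$|\Ric(\mu)|+|\p\rho|^2\leq CS'$ and
$|F_{i\bar j}|^2-F_{i\bar j}F_{\bar i}F_j\geq-\frac14G^2$. So at points
where $G\geq1$, \eqref{system} gives
$$\Delta G\geq-\tfrac14G^2+2\Re\la\p G,\p F\ra-CS'G.$$

Let $D=1+\sup F$ and $\ell(F)=-\frac12F-\frac12\log(D-F)$. Consider a
maximum point of $Ge^{\ell(F)}$, and suppose that $G\geq1$ there. At this
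point $\p G=-\ell'G\,\p F$, and therefore
\begin{align*}
0\geq\Delta\left(\log G+\ell(F)\right)
&\geq\left(-\tfrac14-2\ell'-(\ell')^2+\ell''+\ell'\right)G-CS'\\
&=\frac{G}{4(D-F)^2}-CS'.
\end{align*}
So in all cases $G\leq CS'$ at the maximum point. Since $\ell(F)$ is
bounded, \eqref{SS} gives
\begin{equation}\label{gradient}
\sup G\leq C\Lambda^{n-1}.
\end{equation}

\subsection{The uniform bound for $S$}
Now take $U=p\log S$ with $p\geq1$. Then
$$pJ=(p-1)(\p F,\p U)+p(\p F,\p H)\leq\tfrac12|\p U|^2+Cp^2(G+1).$$
By \eqref{SS}--\eqref{zero} and \eqref{gradient},
$$\int_M\big|\p S^{p/2}\big|^2\,\kappa^n\leq Cp^2\Lambda^{n-1}\int_MS^p\,\kappa^n.$$
We have $|\alpha|^2_\theta\leq\Lambda|\alpha|^2$, and $\kappa^n$ is
comparable to $\theta^n$. The Sobolev inequality for $\theta$ therefore
gives
$$\|S\|_{L^{np/(n-1)}}\leq\left(Cp^2\Lambda^n\right)^{1/p}\|S\|_{L^p}.$$
We iterate with $p_j=p_0\left(\frac n{n-1}\right)^j$, for which
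$\sum_j1/p_j=n/p_0$. Taking $p_0=2n^2$ and using \eqref{Lp}, we find
$\sup S\leq C\Lambda^{1/2}$. Hence $\Lambda\leq C$.

\subsection{Conclusion}
By \eqref{SS} and \eqref{gradient}, the metric $\kappa$ is uniformly
equivalent to $\theta$, and $\|F\|_{C^1}\leq C$. By (K4), $\varphi$ is
bounded in $C^{2,\alpha}$. The function $W=e^{-F}$ solves the linear
equation $\Delta W=n\rho W$. The Schauder estimates then bound $F$ in
$C^{2,\alpha}$, and the equation $\theta_\varphi^n=e^F\mu$ bounds
$\varphi$ in $C^{4,\alpha}$. Repeating these two steps bounds all
derivatives. This completes the proof of Proposition \ref{higher}.
\hfill$\square$

\end{document}
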